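# Interpolation in infinite-valued modal logics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graded information is often used by someone who shares only part of its vocabulary. If premises on how old and how rich a person's relatives are yield a conclusion on how old and how healthy they are, one expects a statement about age alone to carry the inference. This is the interpolation property. It is well understood for modalities and for degrees of truth taken separately. The classical modal logic K has uniform interpolation (Ghilardi [7], Visser [16]), and Gödel logic has Craig interpolation (Maksimova [11]). Łukasiewicz and product logics have deductive interpolation, and Craig interpolation may be recovered in such logics by adding connectives (Baaz and Veith [1], Montagna [13]).

To our knowledge it has remained open whether these properties pass to the modal logics of $[0,1]$-valued Kripke models, even in the Gödel and Łukasiewicz cases. We answer this question for every continuous t-norm, for the languages with $\Box$, with $\Diamond$ and with both, and for crisp as well as fuzzy accessibility relations.

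| t-norm | modalities | accessibility | Craig | uniform | deductive |
|---|---|---|---|---|---|
| Gödel | $\Box$ | crisp or fuzzy | yes | yes | yes |
| Gödel | $\Diamond$ | fuzzy | yes | yes | no |
| Gödel | $\Diamond$ | crisp | no | no | no |
| Gödel | $\Box,\Diamond$ | crisp or fuzzy | no | no | no |
| any other | any | crisp or fuzzy | no | no | no |

The failure of Craig interpolation in the last row is a known propositional phenomenon. The failure of deductive interpolation there is caused by the modalities, at least for the Łukasiewicz and product t-norms.

We show also that, with both modalities present, the usual remedy is useless. One fixed valid implication lacks an interpolant over every infinite complete residuated chain, whatever truth functions are added as connectives. This remains so over reflexive or transitive frames. Over crisp frames, interpolation can be restored by adding connectives if and only if the chain is finite.

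The logics we consider have been studied by Bou, Esteva, Godo and Rodríguez [2], Caicedo and Rodríguez [3, 4], Metcalfe and Olivetti [12], Rodríguez and Vidal [14], and Hansoul and Teheux [9], among others. Our positive proofs use the canonical models of [3] and the way witnesses are produced there, by compressing the intermediate values of a valuation into a short interval. We combine this with the stratification by modal depth of [7, 16].

The closest work on interpolation concerns other systems. Iemhoff [10] proves uniform interpolation for intuitionistic logics with $\Box$. Gebhart, Schröder and Wild [6] study interpolation for non-expansive fuzzy modal logic, whose language has no residuated implication. Limits on repairing interpolation in two-valued modal languages were found by ten Cate [15], by different arguments. For the propositional extensions of basic logic see Fussner and Santschi [5].

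The facts on t-norms and Gödel algebras that we use without proof may be found in Hájek [8].

## 2. Many-valued Kripke models

By a *chain* $V$ we mean a complete linear order, with least element $0$ and greatest element $1\neq0$, carrying a commutative monoid operation $\cdot$ with unit $1$ and a residuum $\Rightarrow$. Thus $a\cdot b\le c$ iff $a\le b\Rightarrow c$. The product distributes over suprema, so by linearity
$$(\sup\nolimits_i a_i)^n=\sup\nolimits_i a_i^n. \tag{1}$$
Each continuous t-norm makes $[0,1]$ a chain. The *Gödel chain* is given by the minimum; in it, $a\Rightarrow b$ is $1$ if $a\le b$ and $b$ otherwise.

Formulas are built from a countable set of variables with $\wedge,\vee,\&,\to,\bot$ and one or both of $\Box,\Diamond$. We write $\neg\varphi$ for $\varphi\to\bot$, $\top$ for $\neg\bot$, and $\varphi^n$ for $\varphi\,\&\cdots\&\,\varphi$ ($n$ times).

**Definition 2.1.** A *$V$-frame* is a non-empty set $W$ with a function $S:W\times W\to V$. It is *crisp* if $S$ takes only the values $0,1$. A *model* adds a value $e(x,p)\in V$ for each world $x$ and variable $p$. The connectives are interpreted at each world by $\min,\max,\cdot,\Rightarrow,0$, and
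$$e(x,\Box\varphi)=\inf_y\,(Sxy\Rightarrow e(y,\varphi)),\qquad e(x,\Diamond\varphi)=\sup_y\,(Sxy\cdot e(y,\varphi)).$$

A formula is *valid in a model* if it has value $1$ at all its worlds. A choice of chain, modalities and class of frames determines a *logic*. A formula is *valid* in the logic if it is valid in all models on those frames. We write $\gamma\models\delta$ if $\delta$ is valid in each of these models in which $\gamma$ is valid.

For the Gödel chain, the logics of all frames are denoted $G_\Box$, $G_\Diamond$, $G_{\Box\Diamond}$. A superscript $c$ indicates the restriction to crisp frames.

**Definition 2.2.** A logic has

- *Craig interpolation* if, whenever $\varphi\to\psi$ is valid, there is $\chi$ in the variables common to $\varphi$ and $\psi$ such that $\varphi\to\chi$ and $\chi\to\psi$ are valid;
- *deductive interpolation* if, whenever $\gamma\models\delta$, there is $\chi$ in the variables common to $\gamma$ and $\delta$ such that $\gamma\models\chi$ and $\chi\models\delta$;
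- *uniform interpolation* if for each $\varphi$ and each set $R$ of its variables there are $\varphi_R,\varphi^R$ in the variables $R$ with the following properties. The formulas $\varphi_R\to\varphi$ and $\varphi\to\varphi^R$ are valid. If $\psi$ shares with $\varphi$ only variables in $R$, then $\varphi^R\to\psi$ is valid when $\varphi\to\psi$ is, and $\psi\to\varphi_R$ is valid when $\psi\to\varphi$ is.

Uniform interpolation implies Craig interpolation. A Craig interpolant of a valid implication $\varphi\to\psi$ is also a deductive interpolant of $\varphi\models\psi$.

The values at a world depend only on the worlds reachable from it by arrows of positive weight. In particular, adjoining a new world with no incoming arrows does not change the values at the old ones.

## 3. On valuations of Gödel modal formulas

In Sections 3 to 6 the chain is the Gödel chain, so $\&$ coincides with $\wedge$, and the language has a single modality $\bigcirc\in\{\Box,\Diamond\}$.

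Let $F$ be the algebra of formulas, two of them being identified when they have equal values at all worlds of all models. It is a countable Gödel algebra in which $a\le b$ means that $a\to b$ is valid. According to the modality, it satisfies (cf. [3, Proposition 2.1])
$$\Box\top=\top,\qquad \Box(a\wedge b)=\Box a\wedge\Box b,\qquad \neg\neg\Box a\le\Box\neg\neg a, \tag{2}$$
$$\Diamond\bot=\bot,\qquad \Diamond(a\vee b)=\Diamond a\vee\Diamond b,\qquad \Diamond\neg\neg a\le\neg\neg\Diamond a. \tag{3}$$

Subalgebras and homomorphisms will refer to the propositional connectives only. A *valuation* of a subalgebra $D$ is a homomorphism $D\to[0,1]$. Each world $x$ of a model gives a valuation $e(x,-)$ of $F$, which we say is *realized* at $x$.

We use three standard facts.

(a) Finitely generated Gödel algebras are finite.

(b) If a filter of $D$ omits $b$, some valuation of $D$ is $1$ on the filter and less than $1$ on $b$. Indeed, the quotient by a suitable prime filter is a countable chain and embeds in $[0,1]$. In particular, $a\not\le b$ yields a valuation with $v(a)=1>v(b)$.

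(c) A strictly increasing map from a subalgebra of $[0,1]$ to $[0,1]$ which fixes $0$ and $1$ is a homomorphism. So is, for $0<t\le 1$, the map $h_t$ which fixes each $s<t$ and sends $[t,1]$ to $1$.

We need also the truth lemmas for the two canonical models of Caicedo and Rodríguez.

**Proposition 3.1** ([3, Lemmas 4.4 and 6.4]).
*(i) For $\bigcirc=\Box$, there is a crisp model $M_\Box$ in which every valuation of $F$ is realized.*
*(ii) For $\bigcirc=\Diamond$, there is a model $M_\Diamond$ which realizes every valuation of $F$ whose positive values have a positive lower bound.*

By (i) and (b), $G_\Box$ and $G_\Box^c$ have the same valid formulas.

For a finite set $P$ of variables put $F_0(P)=\{\bot,\top\}$, and let $F_{n+1}(P)$ be the subalgebra generated by
$$P\cup\{\bigcirc a: a\in F_n(P)\}.$$
These algebras are finite by (a), and they increase with $n$ and with $P$. A formula in the variables $P$ of modal depth $d$ belongs to $F_{d+1}(P)$.

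The next lemma turns the absence of an interpolant into a pair of compatible valuations.

**Lemma 3.1.** *Let $A\subseteq B\cap C$ be finite subalgebras of $F$, and let $b,b'\in B$ and $c\in C$. Assume that no $a\in A$ satisfies $b\le b'\vee a$ and $a\le c$. Then there are valuations $v$ of $B$ and $w$ of $C$, and $t\in(0,1]$, such that*
$$v(b)=1,\quad v(b')<1,\quad w(c)<1,\quad h_t\circ v=w\text{ on }A,\quad h_t\circ w=w\text{ on }C.$$
*If $b'=\bot$ we may take $t=1$, so that $v$ and $w$ agree on $A$.*

*Proof.* Let $a_0$ be the join of the elements of $A$ below $c$. By hypothesis $b\not\le b'\vee a_0$, so there is a valuation $v$ of $B$ with $v(b)=1>v(b'\vee a_0)$.

Let $a_1$ be the least element of $A$ with $v(a_1)=1$. Then $a_1\not\le c$, since otherwise $a_1\le a_0$. Choose a valuation $w_0$ of $C$ with $w_0(a_1)=1>w_0(c)$.

For $a\in A$, $v(a)=1$ implies $w_0(a)=1$. Applying this to implications between elements of $A$, we see that $w_0=f\circ v$ on $A$ for a homomorphism $f:v(A)\to[0,1]$. Let $t$ be the least element of $v(A)$ with $f(t)=1$; then $t>0$. If $s<s'\le t$ in $v(A)$, then
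$$f(s')\Rightarrow f(s)=f(s'\Rightarrow s)=f(s)<1,$$
so $f(s)<f(s')$.

Since $w_0(C)$ is finite, we may therefore choose a strictly increasing $g:w_0(C)\to[0,1]$ such that $g(1)=1$, $g(r)<t$ for $r<1$, and $g(f(s))=s$ for all $s<t$ in $v(A)$. The valuation $w=g\circ w_0$ is as required. If $b'=\bot$, replace $v$ by $h_t\circ v$ and then $t$ by $1$. $\blacksquare$

## 4. Uniform interpolation for the $\Box$-fragment

**Lemma 4.1.** *Let $\bigcirc=\Box$, $b\in F_m(P)$, $c\in F_n(Q)$ and $k=\min\{m,n\}$. If $b\le c$, there is $a\in F_k(P\cap Q)$ with $b\le a\le c$.*

*Proof.* We argue by induction on $k$, for all $P,Q,m,n$ at once. If $m=0$ take $a=b$, and if $n=0$ take $a=c$.

Let $k>0$ and assume that there is no such $a$. Lemma 3.1 gives valuations $v$ of $F_m(P)$ and $w$ of $F_n(Q)$ which agree on $F_k(P\cap Q)$, with $v(b)=1>w(c)$. We will realize both at one world, which shows $b\not\le c$. Put
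$$B=F_{m-1}(P),\qquad C=F_{n-1}(Q),\qquad A=F_{k-1}(P\cap Q).$$
Call a valuation $u$ of $F$ *admissible* if $u(\beta)\ge v(\Box\beta)$ for all $\beta\in B$ and $u(\kappa)\ge w(\Box\kappa)$ for all $\kappa\in C$.

**Claim.** *Let $\theta\in B$ and $\alpha=v(\Box\theta)$, or let $\theta\in C$ and $\alpha=w(\Box\theta)$. If $\alpha<\alpha+\varepsilon<1$, there is an admissible $u$ with $u(\theta)<\alpha+\varepsilon$.*

By symmetry we may assume $\theta\in B$. Set
$$\beta^*=\bigwedge\{\beta\in B:v(\Box\beta)>\alpha\},\qquad \kappa^*=\bigwedge\{\kappa\in C:w(\Box\kappa)>\alpha\}.$$
These meets are finite, so $v(\Box\beta^*)>\alpha$ and $w(\Box\kappa^*)>\alpha$ by (2). Also by (2), $v(\Box\beta)>0$ implies $v(\Box\neg\neg\beta)=1$, and hence $\beta^*\le\neg\neg\beta$. The same holds for $w$ and $\kappa^*$.

Suppose $\beta^*\wedge\kappa^*\le\theta$. Then $\kappa^*\le\beta^*\to\theta$, and the induction hypothesis gives $a\in A$ with $\kappa^*\le a\le\beta^*\to\theta$. Since $\Box a\in F_k(P\cap Q)$,
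$$v(\Box a)=w(\Box a)\ge w(\Box\kappa^*)>\alpha.$$
But $\Box a\wedge\Box\beta^*\le\Box\theta$, so $v(\Box\theta)>\alpha$, a contradiction.

Thus some valuation $u_0$ of $F$ has $u_0(\beta^*\wedge\kappa^*)=1>u_0(\theta)$. As in [3], let $u=g\circ u_0$, where $g$ is strictly increasing, fixes $0$ and $1$, and maps $(0,1)$ into $(\alpha,\alpha+\varepsilon)$. Then $u(\theta)<\alpha+\varepsilon$. For $\beta\in B$:

- if $v(\Box\beta)>\alpha$, then $u(\beta)=1$;
- if $0<v(\Box\beta)\le\alpha$, then $u_0(\neg\neg\beta)=1$, so $u_0(\beta)>0$ and $u(\beta)>\alpha$.

The same applies to $\kappa\in C$. Hence $u$ is admissible, and the claim is proved.

Adjoin to $M_\Box$ a new world $x$, with arrows of weight $1$ to the worlds whose valuations are admissible and no other new arrows. Put $e(x,p)=v(p)$ for $p\in P$ and $e(x,p)=w(p)$ for $p\in Q$; these prescriptions agree on $P\cap Q$.

By admissibility, the claim and Proposition 3.1, we have $e(x,\Box\beta)=v(\Box\beta)$ for $\beta\in B$ and $e(x,\Box\kappa)=w(\Box\kappa)$ for $\kappa\in C$. So $e(x,-)$ agrees with $v$ and $w$ on the generators of their domains, and therefore extends both. $\blacksquare$

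**Theorem 4.1.** *$G_\Box$ and $G_\Box^c$ have uniform interpolation and deductive interpolation.*

*Proof.* Let $P$ be the set of variables of $\varphi$, let $\varphi\in F_m(P)$, and let $R\subseteq P$. Define
$$\varphi^R=\bigwedge\{a\in F_m(R):\varphi\le a\},\qquad \varphi_R=\bigvee\{a\in F_m(R):a\le\varphi\}. \tag{4}$$
Suppose that $\psi$ shares with $\varphi$ only variables in $R$. If $\varphi\le\psi$, Lemma 4.1 gives an interpolant in $F_m(R)$, however deep $\psi$ may be, and hence $\varphi^R\le\psi$. In the same way $\psi\le\varphi$ implies $\psi\le\varphi_R$.

Now let $\gamma\models\delta$ hold over crisp frames, as it does if it holds over all frames. Then $\delta$ belongs to the filter generated by $\{\Box^i\gamma:i\ge0\}$. Otherwise, by (b), some world of $M_\Box$ would give value $1$ to every $\Box^i\gamma$ but not to $\delta$. The worlds reachable from it would form a crisp model in which $\gamma$ is valid and $\delta$ is not.

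So $\gamma\wedge\Box\gamma\wedge\dots\wedge\Box^n\gamma\to\delta$ is valid for some $n$. A Craig interpolant $\chi$ of this implication satisfies $\gamma\models\chi$ and $\chi\models\delta$ over all frames. $\blacksquare$

## 5. Uniform interpolation for the $\Diamond$-fragment

In the previous proof, implication allowed us to move $\beta^*$ across an inequality. For $\Diamond$ we would have to move a disjunct, and no connective does this. We therefore carry a side formula through the induction. In exchange, the second valuation is realized only below a threshold.

**Lemma 5.1.** *Let $\bigcirc=\Diamond$, $b,b'\in F_m(P)$, $c\in F_n(Q)$ and $k=\min\{m,n\}$. If $b\le b'\vee c$, there is $a\in F_k(P\cap Q)$ with $b\le b'\vee a$ and $a\le c$.*

*Proof.* We use induction on $k$, again for all $P,Q,m,n$. If $n=0$ take $a=c$. If $m=0$, either $b\le b'$ and we take $a=\bot$, or else $b=\top$, $b'=\bot$, $c=\top$ and we take $a=\top$.

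Let $k>0$ and assume that there is no such $a$. Take $v,w,t$ from Lemma 3.1 for the algebras $F_m(P)$, $F_n(Q)$ and $F_k(P\cap Q)$. Define $A,B,C$ as in the proof of Lemma 4.1. For $a\in A$ we have $h_t(v(\Diamond a))=w(\Diamond a)$, and so
$$v(\Diamond a)=w(\Diamond a)\quad\text{whenever } w(\Diamond a)<1\text{ or }v(\Diamond a)<t. \tag{5}$$
Let $\eta$ be the least positive value taken by $v$ or $w$.

Call a pair $(u,\alpha)$ *admissible* if $u$ is a valuation of $F$ whose positive values exceed $\eta/2$, $\alpha\in(0,1]$, and
$$\min\{\alpha,u(\beta)\}\le v(\Diamond\beta)\ \ (\beta\in B),\qquad \min\{\alpha,u(\kappa)\}\le w(\Diamond\kappa)\ \ (\kappa\in C).$$

**Claim.** *Let (i) $\theta\in B$ and $\alpha=v(\Diamond\theta)$, or (ii) $\theta\in C$ and $\alpha=\min\{t,w(\Diamond\theta)\}$. If $\alpha>0$, there is an admissible pair $(u,\alpha)$ with $u(\theta)=1$.*

Set
$$\beta^*=\bigvee\{\beta\in B:v(\Diamond\beta)<\alpha\},\qquad \kappa^*=\bigvee\{\kappa\in C:w(\Diamond\kappa)<\alpha\}.$$
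By (3), $v(\Diamond\beta^*)<\alpha$ and $w(\Diamond\kappa^*)<\alpha$. Moreover, $v(\Diamond\beta)=0$ implies $v(\Diamond\neg\neg\beta)=0$, and hence $\neg\neg\beta\le\beta^*$. The same holds for $w$ and $\kappa^*$.

Suppose $\theta\le\beta^*\vee\kappa^*$.

In case (i), the induction hypothesis gives $a\in A$ with $\theta\le\beta^*\vee a$ and $a\le\kappa^*$. Then $w(\Diamond a)<\alpha\le1$, so $v(\Diamond a)<\alpha$ by (5). Hence $v(\Diamond\theta)\le\max\{v(\Diamond\beta^*),v(\Diamond a)\}<\alpha$, a contradiction.

In case (ii), the induction hypothesis with the two sides exchanged gives $a\in A$ with $\theta\le\kappa^*\vee a$ and $a\le\beta^*$. Then $v(\Diamond a)<\alpha\le t$, so $w(\Diamond a)<\alpha$ by (5). Hence $w(\Diamond\theta)<\alpha$, again a contradiction.

Thus some valuation $u_0$ of $F$ has $u_0(\theta)=1>u_0(\beta^*\vee\kappa^*)$. Let $u=g\circ u_0$, where $g$ is strictly increasing, fixes $0$ and $1$, and maps $(0,1)$ into $(\eta/2,\eta)$. For $\beta\in B$:

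- if $v(\Diamond\beta)\ge\alpha$, there is nothing to check;
- if $0<v(\Diamond\beta)<\alpha$, then $u_0(\beta)<1$, so $u(\beta)<\eta\le v(\Diamond\beta)$;
- if $v(\Diamond\beta)=0$, then $u_0(\neg\neg\beta)<1$, so $u(\beta)=0$.

The same applies to $\kappa\in C$, and the claim is proved.

Choose one pair $(u,\alpha)$ for each of the finitely many instances of the claim, and a world of $M_\Diamond$ realizing $u$. Adjoin a new world $x$ with an arrow of weight $\alpha$ to that world. If a world is chosen more than once, use the largest weight. Then
$$e(x,\Diamond\beta)=v(\Diamond\beta)\ \ (\beta\in B),\qquad \min\{t,w(\Diamond\kappa)\}\le e(x,\Diamond\kappa)\le w(\Diamond\kappa)\ \ (\kappa\in C).$$
Every value of $w$ is either below $t$ or equal to $1$. So the second condition gives $h_t(e(x,\Diamond\kappa))=w(\Diamond\kappa)$.

Put $e(x,p)=v(p)$ for $p\in P$ and $e(x,p)=w(p)$ for $p\in Q\setminus P$. Then $h_t(e(x,p))=w(p)$ for all $p\in Q$. It follows that $e(x,-)$ extends $v$ and that $h_t\circ e(x,-)$ extends $w$. Hence $e(x,b)=1$, $e(x,b')<1$ and $e(x,c)<1$, so $b\not\le b'\vee c$. $\blacksquare$

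**Theorem 5.1.** *$G_\Diamond$ has uniform interpolation.*

*Proof.* Lemma 5.1 with $b'=\bot$ is the analogue of Lemma 4.1. So the formulas (4) work as before. $\blacksquare$

Validity in $G_\Box$ and $G_\Diamond$ is decidable [12]. Hence the finite algebras $F_m(R)$ can be listed effectively, and the uniform interpolants (4) are computable.

## 6. $G_\Diamond$ does not have deductive interpolation

The last step of Theorem 4.1 has no counterpart for $\Diamond$, and its conclusion is in fact false. We use the endomorphism $d$ of the Gödel chain given by $d(0)=0$ and $d(s)=1$ for $s>0$. It satisfies $s\le d(s)$.

**Theorem 6.1.** *Neither $G_\Diamond$ nor $G_\Diamond^c$ has deductive interpolation.*

*Proof.* Let
$$\gamma=(q\vee p)\wedge\neg\Diamond q,\qquad \delta=\Diamond s\to\Diamond(s\wedge p).$$
If $\gamma$ is valid in a model and $Sxy>0$, then $e(y,q)=0$ and so $e(y,p)=1$. Thus $\gamma\models\delta$ over all frames.

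Let $\chi$ contain only the variable $p$, and assume $\gamma\models\chi$ over crisp frames. Consider the crisp model with worlds $x,y,y'$ and arrows from $x$ to $y$ and $y'$. Give $p$ the value $1$ at $x$ and $y'$, and $\frac12$ at $y$.

The submodel $\{x,y'\}$ validates $\gamma$ if $q$ is $0$ there, and the submodel $\{y\}$ validates $\gamma$ if $q$ is $1$ there. So both validate $\chi$. For every formula $\theta$ in $p$ we have $e(y',\theta)=d(e(y,\theta))\ge e(y,\theta)$. Hence the presence of $y$ does not affect the values of such formulas at $x$, and $\chi$ is valid in the whole model.

But if $s$ is $1$ at $y$ and $0$ elsewhere, then $e(x,\delta)=\frac12$. So $\chi\not\models\delta$ over crisp frames. $\blacksquare$

Fuzzy accessibility is essential in Theorem 5.1.

**Theorem 6.2.** *$G_\Diamond^c$ does not have Craig interpolation.*

*Proof.* Put $\beta=\Diamond(p_1\to p_2)$ and $\kappa=\Diamond(q\wedge p_2)\to\Diamond(q\wedge p_1)$. If $\kappa$ has value less than $1$ at a world of a crisp model, then $p_2$ exceeds $p_1$ at some successor, and $\beta$ has value $1$. So $\beta\vee\kappa$ is valid in $G^c_\Diamond$, and hence so is $\Diamond s\to\Diamond(s\wedge\beta)\vee\Diamond\kappa$. It follows that $\varphi\to\psi$ is valid, where
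$$\varphi=\Diamond s\wedge(\Diamond(s\wedge\beta)\to r),\qquad \psi=r\vee\Diamond\kappa.$$

Consider the crisp model with arrows
$$x\to y\to z,\qquad x\to y',\qquad y'\to z',\qquad y'\to z''.$$
Give $(p_1,p_2)$ the values $(1,\frac12)$ at $z$, $(1,1)$ at $z'$ and $(\frac12,1)$ at $z''$. Give $r$ the value $\frac12$ at $x$. All other values of $p_1,p_2,r$ are $0$.

For every formula $\theta$ in $p_1,p_2,r$ we have $e(z',\theta)=d(e(z,\theta))=d(e(z'',\theta))$. Therefore $e(y',\Diamond\theta)=e(z',\theta)=d(e(y,\Diamond\theta))$. By induction, $e(y',\theta)=d(e(y,\theta))\ge e(y,\theta)$ for all such $\theta$. Thus deleting $y$ and $z$ does not change the value at $x$ of any formula in the common variables.

In the full model, let $s$ be $1$ at $y$ and $0$ elsewhere. Then $e(y,\beta)=\frac12$ and $e(x,\varphi)=1$. In the reduced model, let $q$ be $1$ at $z''$ and $0$ elsewhere. Then $e(y',\kappa)=\frac12$ and $e(x,\psi)=\frac12$. An interpolant would have value $1$ at $x$ and also value at most $\frac12$. $\blacksquare$

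## 7. Adding connectives

Let now $V$ be any chain and let the language have both modalities. An *expansion* of the language adds an arbitrary set of connectives, each interpreted at every world by some function $V^n\to V$. Truth constants, the projection $\Delta$, an involutive negation and division operators are examples.

A *fan* is a crisp frame with a root $x$ and leaves $y_1,\dots,y_N$, where the root sees every leaf and the only other arrows are possibly loops. We consider four *kinds* of fans, according to whether the root has a loop and whether all or none of the leaves have loops.

The obstruction to interpolation is that a formula consults only boundedly many leaves, and their choice does not depend on the values at the root.

**Lemma 7.1.** *Let $\chi$ be a formula of any expansion, with fewer than $N$ subformulas of the form $\Box\theta$ or $\Diamond\theta$. Fix values for its variables at the leaves of a fan with $N$ leaves. There is $j$ such that, for all values of the variables at the root, deleting $y_j$ does not change the value of $\chi$ at any remaining world.*

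*Proof.* The values of formulas at a leaf depend only on that leaf. For each subformula $\Box\theta$ mark a leaf where $\theta$ takes its least value among the leaves. For each subformula $\Diamond\theta$ mark one where $\theta$ takes its greatest value. Let $y_j$ be an unmarked leaf.

By induction, deleting $y_j$ preserves the value at the root of each subformula of $\chi$. In the modal steps, the marked leaf still provides the extremum over the leaves. The contribution of a loop at the root is unchanged by the induction hypothesis. $\blacksquare$

The next two formulas express, from opposite sides, that at some successor the values of $p_1,p_2$ reach the present values of $c_1,c_2$:
$$\sigma=\Diamond q\ \&\ \big((c_1\to\Box(q\to p_1))\wedge(c_2\to\Box(q\to p_2))\big),$$
$$\tau=\Box(r_1\vee r_2)\to\big((c_1\to\Diamond(r_1\,\&\,p_1))\vee(c_2\to\Diamond(r_2\,\&\,p_2))\big).$$

**Lemma 7.2.** *The formula $\sigma^3\to\tau$ is valid in all models over all chains.*

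*Proof.* Fix a world $x$. Let $E$ be the value at $x$ of the second factor of $\sigma$, and let $s=e(x,\Box(r_1\vee r_2))$. Put $\mu_y=Sxy\cdot e(y,q)\cdot E$, so that $e(x,\sigma)=\sup_y\mu_y$.

For each $y$ we have $\mu_y\le Sxy$, and $\mu_y\cdot e(x,c_i)\le e(y,p_i)$ for $i=1,2$. Also $\mu_y\cdot s\le Sxy\cdot s\le e(y,r_i)$ for some $i$. For this $i$,
$$\mu_y^3\cdot s\cdot e(x,c_i)\le Sxy\cdot e(y,r_i)\cdot e(y,p_i)\le e(x,\Diamond(r_i\,\&\,p_i)).$$
So $\mu_y^3\le e(x,\tau)$ for all $y$, and we conclude by (1). $\blacksquare$

**Theorem 7.1.** *Let $V$ be an infinite chain, and let $\mathcal C$ be a class of $V$-frames containing all fans of some one kind. In every expansion of the language with $\Box$ and $\Diamond$, the logic of $\mathcal C$ has neither Craig nor deductive interpolation.*

*Proof.* Let $z$ be a new variable, $\gamma=z\to\sigma^3$ and $\delta=z\to\tau$. By Lemma 7.2, $\gamma\to\delta$ is valid. It suffices to show that no $\chi$ in the common variables $z,c_1,c_2,p_1,p_2$ satisfies $\gamma\models\chi$ and $\chi\models\delta$.

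Given such a $\chi$, take $N\ge2$ larger than the number of its modal subformulas, and choose $0=a_0<a_1<\dots<a_N$ in $V$. In the fan with $N$ leaves of the given kind, put
$$e(y_i,p_1)=a_i,\qquad e(y_i,p_2)=a_{N+1-i},$$
and let $z,c_1,c_2$ be $0$ at the leaves. Take $j$ from Lemma 7.1. At the root put
$$e(x,z)=1,\quad e(x,c_1)=a_j,\quad e(x,c_2)=a_{N+1-j},\quad e(x,p_1)=e(x,p_2)=0.$$

Let $q$ be $1$ at $y_j$ and $0$ elsewhere. Then $e(x,\sigma)=1$, and $\gamma$ is valid in this model. Hence so is $\chi$, and $\chi$ remains valid after deleting $y_j$.

In the smaller fan, let $r_1$ be $1$ at the root and at the leaves $y_i$ with $i<j$. Let $r_2$ be $1$ at the leaves $y_i$ with $i>j$. Let both be $0$ elsewhere. Then $\Box(r_1\vee r_2)$ has value $1$ at $x$, while
$$e(x,\Diamond(r_1\,\&\,p_1))\le a_{j-1}<e(x,c_1),\qquad e(x,\Diamond(r_2\,\&\,p_2))\le a_{N-j}<e(x,c_2).$$
So $e(x,\delta)<1$, contradicting $\chi\models\delta$. $\blacksquare$

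The theorem applies to the class of all frames and to the class of crisp frames. It applies also to their serial, reflexive, transitive, or reflexive and transitive members. The assumption that $V$ is infinite is sharp.

**Theorem 7.2.** *The logic of crisp $V$-frames with $\Box$ and $\Diamond$ has Craig interpolation in some expansion if and only if $V$ is finite.*

*Proof.* One direction is Theorem 7.1. For the other, let $V$ be finite and add all operations on $V$, including constants. We reduce to classical K.

For each variable $p$ take Boolean variables $p_a$, $a\in V$. Read a classical model as a crisp $V$-model by giving $p$ the value $\max\{a:p_a\text{ is true}\}$, with $\max\emptyset=0$. By induction, for each $\varphi$ and $a$ there is a classical modal formula $[\varphi]_a$ which is true exactly where $\varphi$ has value at least $a$. It uses only the $p_b$ with $p$ in $\varphi$. Indeed, the connectives are handled by Boolean combinations, and for $a>0$ we take $[\Box\varphi]_a=\Box[\varphi]_a$ and $[\Diamond\varphi]_a=\Diamond[\varphi]_a$.

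If $\varphi\to\psi$ is valid, then each $[\varphi]_a\to[\psi]_a$ is valid in K and has an interpolant there. In this interpolant replace each $p_b$ by $I_b(p)$, where $I_b$ is the characteristic function of $\{b\}$. The resulting formula $\chi_a$ takes only the values $0,1$ in crisp $V$-models. It is $1$ wherever $\varphi$ is at least $a$, and $\psi$ is at least $a$ wherever $\chi_a$ is $1$. Hence $\bigvee_a(a\wedge\chi_a)$ is an interpolant of $\varphi\to\psi$. $\blacksquare$

## 8. Other continuous t-norms

It remains to consider a single modality and a continuous t-norm different from the minimum. Fix such a t-norm. By the Mostert–Shields theorem, it is isomorphic to the Łukasiewicz or the product t-norm on some interval $[a,b]$ with idempotent endpoints. Hence for each $M$ there is $g\in(a,b)$ with
$$g>g^2>\dots>g^M,\qquad g^i\Rightarrow g^l=g^{l-i}\quad(1\le i<l\le M). \tag{6}$$
In the product case any $g\in(a,b)$ will do, and in the Łukasiewicz case any $g$ close enough to $b$. Recall also that $s\cdot(s\Rightarrow s')=\min\{s,s'\}$ for every continuous t-norm.

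We use the product to obtain bounds in both directions from one modality. Put $\rho_1=r\to r'$ and $\rho_2=r'\to r$, so that at each world one of them has value $1$. With a further variable $k$, define for $i=1,2$
$$D_i=\Box(\rho_i\to(p_i\to k^2)),\qquad E_i=\Diamond(\rho_i\,\&\,(p_i\to k^2)),$$
and
$$\begin{aligned}
\gamma_\Box&=\textstyle\bigwedge_i(c_i\to\Box(q\to p_i))\ \wedge\ (\Box(q\to k)\to\Box k)\ \wedge\ ((k\to k^2)\to k),\\
\delta_\Box&=\big((c_1\,\&\,D_1)\wedge(c_2\,\&\,D_2)\big)\to(\Box k)^2,\\
\gamma_\Diamond&=\textstyle\bigwedge_i(\Diamond(q\,\&\,p_i)\to c_i)\ \wedge\ (\Diamond k\to\Diamond(q\,\&\,k))\ \wedge\ (k^2\to(p_1\wedge p_2)),\\
\delta_\Diamond&=(\Diamond k)^2\to\big((c_1\,\&\,E_1)\vee(c_2\,\&\,E_2)\big).
\end{aligned}$$

**Lemma 8.1.** *Over all frames, $\gamma_\Box\models\delta_\Box$ and $\gamma_\Diamond\models\delta_\Diamond$.*

*Proof.* Fix a world $x$ of a model in which the premise is valid. We write $c_i,D_i,E_i$ and modal formulas for their values at $x$. Given another world $y$, we write $q,p_i,k$ for their values at $y$, put $s=Sxy$, and choose $i$ with $e(y,\rho_i)=1$.

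($\Box$) Suppose $\min\{c_1D_1,c_2D_2\}>(\Box k)^2$. By continuity there is $\lambda>\Box k$ with $\lambda^2\le c_1D_1$ and $\lambda^2\le c_2D_2$. For each $y$ we have $s\,q\,c_i\le p_i$ and $s\,D_i\,p_i\le k^2$. So $\zeta=s\,q\,\lambda$ satisfies
$$\zeta^2\le s^2q\,c_iD_i\le k^2.$$
If $\zeta>k$, then $\zeta k\le\zeta^2\le k^2$, and so $\zeta\le k\Rightarrow k^2\le k$ by the last conjunct of $\gamma_\Box$ at $y$. This is absurd, so $\zeta\le k$. As $y$ was arbitrary, $\lambda\le\Box(q\to k)\le\Box k$, a contradiction.

($\Diamond$) The last conjunct of $\gamma_\Diamond$ at $y$ gives $k^2=p_i\cdot(p_i\Rightarrow k^2)$. Hence
$$(s\,q\,k)^2\le(s\,q\,p_i)\cdot(s\cdot(p_i\Rightarrow k^2))\le c_iE_i.$$
By (1), $(\Diamond k)^2\le(\Diamond(q\,\&\,k))^2\le\max\{c_1E_1,c_2E_2\}$. $\blacksquare$

**Proposition 8.1.** *For a continuous t-norm other than the minimum, the $\Box$-logic and the $\Diamond$-logic fail to have deductive interpolation, both over all frames and over crisp frames.*

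*Proof.* Let $(\gamma,\delta)$ be either pair of Lemma 8.1. Suppose that $\chi$, in the variables $c_1,c_2,p_1,p_2,k$, satisfies $\gamma\models\chi$ and $\chi\models\delta$ over crisp frames. Take $N\ge2$ larger than the number of modal subformulas of $\chi$, and take $g$ as in (6) for $M=2N+1$.

In the fan with $N$ leaves and no loops, put
$$e(y_n,k)=g^N,\quad e(y_n,p_1)=g^n,\quad e(y_n,p_2)=g^{N+1-n},\quad e(y_n,c_1)=e(y_n,c_2)=1.$$
Take $j$ from Lemma 7.1. At the root give $k,p_1,p_2$ the value $1$, and put $e(x,c_i)=e(y_j,p_i)$.

Let $q$ be $1$ at $y_j$ and $0$ elsewhere. Then $\gamma$ is valid in this model:

- The modal conjuncts hold trivially at the leaves.
- At the root, the two sides of each modal conjunct have equal values.
- The last conjunct holds trivially at the root, and holds at the leaves because $g^N\Rightarrow g^{2N}=g^N$ and $g^{2N}\le g^n$ for $n\le N$.

So $\chi$ is valid in the model, and remains valid after deleting $y_j$.

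Write $e(x,c_i)=g^{l_i}$, where $1\le l_i\le N$. At each remaining leaf, one of the values of $p_1,p_2$ is strictly below the corresponding $g^{l_i}$ and the other is strictly above it. By giving $r,r'$ the values $0,1$ in a suitable order, we may make either $\rho_i$ equal to $1$ at a leaf and the other equal to $0$.

For $\delta_\Box$, make $\rho_i$ equal to $1$ where $p_i$ is below $g^{l_i}$. By (6), $e(x,D_i)\ge g^{2N-l_i-1}$. So for both $i$,
$$e(x,c_i\,\&\,D_i)\ge g^{2N-1}>g^{2N}=e(x,(\Box k)^2).$$

For $\delta_\Diamond$, make $\rho_i$ equal to $1$ where $p_i$ is above $g^{l_i}$. By (6), $e(x,E_i)\le g^{2N-l_i+1}$. So for both $i$,
$$e(x,c_i\,\&\,E_i)\le g^{2N+1}<g^{2N}=e(x,(\Diamond k)^2).$$

In either case $e(x,\delta)<1$, contradicting $\chi\models\delta$. $\blacksquare$

For Craig interpolation the familiar propositional obstruction suffices (cf. [1, 13]). We recall it for completeness.

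**Example.** The implication $(p\wedge(p\to q))\to(r\vee(r\to q))$ is valid over any chain.

In the Łukasiewicz case, let $m\in(a,b)$ correspond to $\frac12$ and let $n=a$. In the product case, let $m\in(a,b)$ be arbitrary and let $n=m^2$. In both cases $m\Rightarrow n=m$, and $m$ is not in the subalgebra generated by $n$, which consists of $0$, $1$ and the powers of $n$.

Consider a single world without arrows, where $p,r$ have value $m$ and $q$ has value $n$. Both sides of the implication have value $m$, so an interpolant would have value $m$. But every modal formula in $q$ alone has its value in the subalgebra generated by $n$.

We can now state the classification.

**Theorem 8.1.** *Consider the logic given by a continuous t-norm, by one or both of $\Box,\Diamond$, and by the class of all frames or of all crisp frames.*

*(i) It has Craig interpolation if and only if it has uniform interpolation, and this happens exactly for $G_\Box$, $G_\Box^c$ and $G_\Diamond$.*

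*(ii) It has deductive interpolation exactly when it is $G_\Box$ or $G_\Box^c$.*

*Proof.* The positive statements are Theorems 4.1 and 5.1. The logics with both modalities are excluded by Theorem 7.1. The remaining Gödel cases are Theorems 6.1 and 6.2. The logics with one modality over other t-norms are excluded by Proposition 8.1 and the example. $\blacksquare$

## 9. Comment

Lemma 7.1 depends on the leaves not seeing the root. It therefore says nothing about symmetric frames, and in particular about the analogues of S5. We have not examined the transitive extensions of $G_\Box$ and $G_\Diamond$ either.

The proof of Theorem 7.1 suggests what an infinite-valued modal language needs in order to interpolate: a way of comparing a value at the present world with the values at each successor. We leave open whether there is a least such extension of $G_{\Box\Diamond}$.
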